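# Poisson statistics at all energies and the limits of linear coupling in multiphonon atom-surface scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive error bounds for the complete multiphonon spectrum of an atom reflected from a cold harmonic surface by an exponential repulsion. With full nonlinear coupling, the exact quantum probabilities follow the Poisson law fixed by the classical energy transfer, up to a total error of the order of the projectile-to-surface mass ratio. The bound is uniform in the incoming energy, the potential range, the vibrational amplitude and the number of phonon modes. We also find the sharp scales at which the exponentiated Born approximation and each finite-order truncation of the coupling break down. Linear coupling can fail completely while the exponentiated Born approximation, which is derived from it, still reproduces the full nonlinear model.

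---

Multiphonon spectra in atom-surface scattering are usually interpreted with two approximations. The interaction is expanded to first order in the surface displacement, and the phonons are taken to be emitted independently, with Poisson statistics. The exponentiated Born approximation (EBA) [1] combines the two. This Letter establishes when each is correct in the standard model of the collision.

The first approximation was tested by Šiber and Gumhalter [2], who solved the coupled-channel equations for He and Ne striking a cold Einstein oscillator. At thermal energies, linear coupling, quadratic coupling, full coupling and the EBA gave similar zero-, one- and two-phonon probabilities. They concluded that linear coupling, summed to all orders, dominates. This evidence is numerical and concerns one mode and two mass ratios.

The second approximation has a longer history. A Poisson law based on the exact classical energy transfer is the DECENT model of Giese and Gentry, which numerical tests showed to work best at small mass ratio [3]. Brenig and Gumhalter [4] found coherent-state approximations and the EBA to be close to coupled-channel results, except near thresholds and resonances. Analytical work has addressed heavy projectiles [5], second-order classical perturbation theory [6], the limit $\hbar\to0$ [7], and light projectiles on nearly frozen targets [8]. We know of no error bound valid from the quantum threshold region up to arbitrarily large phonon numbers.

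We use the model of Ref. [2], extended to any finite number of modes:

$$
H=\frac{p^2}{2m}+H_{ph}+U,\qquad U=De^{-\alpha z}f(\alpha Z),
$$
$$
H_{ph}=\sum_j\hbar\omega_ja_j^\dagger a_j,\qquad Z=\sum_ju_j(a_j+a_j^\dagger),\quad u_j>0. \tag{1}
$$

Full coupling is $f(x)=e^x$. Taken literally, the linear coupling $f=1+x$ makes $H$ unbounded below. By *coupling of order* $\ell$ we therefore mean any fixed smooth positive $f$ that equals $\sum_{n\le\ell}x^n/n!$ on an interval around zero and equals $e^x$ for large $|x|$.

The surface starts in its ground state $|0\rangle$. The atom has a sharp energy $E=\hbar^2k^2/2m$, not exactly at a channel threshold. With $u^2=\sum_ju_j^2$ and $\bar\omega=\max_j\omega_j$, define

$$
\mu=2mu^2\bar\omega/\hbar,\qquad g=2ku,\qquad \epsilon=\alpha u. \tag{2}
$$

For a surface atom of mass $M$, $\mu=m/M$ for an Einstein mode and $\mu=3m/2M$ for a Debye spectrum.

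Let $P_{\mathbf n}$ be the exact probability of the final occupation numbers $\mathbf n=(n_j)$ for full coupling, and $P^{(\ell)}_{\mathbf n}$ the same for coupling of order $\ell$. We compare these with two products of independent Poisson laws. In $P^{cl}$ the means are $\Delta E_j/\hbar\omega_j$, where $\Delta E_j$ is the energy given to mode $j$ in the classical, fully coupled collision with a surface initially at rest. In $P^{EBA}$ the means are the distorted-wave one-phonon probabilities $n_j^B$ for linear coupling [1,9]. Errors are measured by

$$
\operatorname{dist}(P,P')=\tfrac12\sum_{\mathbf n}|P_{\mathbf n}-P'_{\mathbf n}| ,
$$

which bounds the error in the Debye-Waller factor and in the weight of any part of the spectrum. Our results are the following.

*(i) There is an absolute constant $C$ such that, for all $E$, $\alpha$, $D$, $m$ and all phonon spectra,*

$$
\operatorname{dist}(P,P^{cl})\le C\mu . \tag{3}
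$$

*The order in $\mu$ cannot be improved.*

*(ii) In the same generality,*

$$
\operatorname{dist}(P,P^{EBA})\le C\mu(1+g). \tag{4}
$$

*The scale $g\sim1/\mu$ is sharp. For one mode, let $\alpha\to\infty$ and then $\mu\to0$ at fixed $c=\mu g$. The distance tends to $\operatorname{erf}(c/\sqrt2)$.*

*(iii) For $\epsilon\le1$, with $C_f$ depending only on $f$,*

$$
\operatorname{dist}(P^{(\ell)},P)\le C_f\left[\mu+\frac g\epsilon(\epsilon+\mu)^{\ell+1}\right], \tag{5}
$$

*which is $O(\mu+g\epsilon^\ell)$ when $\mu\le\epsilon$. The scale $g\sim\epsilon^{-\ell}$ is sharp. For one mode, let $\mu\to0$ at fixed $g,\epsilon$ and then $\epsilon\to0$ at fixed $c=g\epsilon^\ell>0$. The lower limit of the distance is positive, and it tends to 1 as $c\to\infty$.*

Steps *(a)*–*(f)* below prove (3) by constructing an approximate scattering state. Steps *(g)* and *(h)* prove the remaining statements.

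We choose units with $\hbar=1$, $\alpha=2$ and incoming velocity 1. Then $m=k$, $\epsilon=2u$ and $\mu=gu\bar\omega$. We write $N=\sum_ja_j^\dagger a_j$. Constants $C$ may change from line to line but never depend on the physical parameters. Since $\operatorname{dist}\le1$, we may assume that $\mu$ is below a small absolute constant.

***(a)*** We begin with an exact bound on the error of any trial state. Regard wave functions as functions of $z$ with values in the phonon space. On the open channels put $\hat k=[2m(E-H_{ph})]^{1/2}$ and $\hat v=\hat k/m$. We use the standard fact of stationary scattering theory that each incoming vector $\psi_{in}$ defines a bounded solution $\Psi$, decaying inside the wall, with

$$
\Psi\simeq\hat v^{-1/2}\big(e^{-i\hat kz}\psi_{in}+e^{i\hat kz}\psi_{out}\big),\qquad z\to\infty, \tag{6}
$$

where $\psi_{out}=S\psi_{in}$ and $S$ is unitary.

By the Schrödinger equation, the function $\|\Psi'\|^2/2m+\langle\Psi,(E-H_{ph}-U)\Psi\rangle$ has derivative $2\langle\Psi,U\Psi\rangle$. It vanishes at $-\infty$ and tends to $\langle\psi_{in},\hat k\psi_{in}\rangle+\langle\psi_{out},\hat k\psi_{out}\rangle$ at $+\infty$. Hence

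$$
\int\langle\Psi,U\Psi\rangle\,dz\le k\|\psi_{in}\|^2 . \tag{7}
$$

Let $\Phi$ be a trial function of the form (6) with amplitudes $\phi_{in},\phi_{out}$, up to a remainder that is square integrable together with its derivative. Green's identity gives

$$
\int\langle\Psi,(H-E)\Phi\rangle\,dz=-i\langle S\psi_{in},\phi_{out}-S\phi_{in}\rangle .
$$

Using (7) and the Schwarz inequality, and maximizing over $\psi_{in}$, we obtain

$$
\|\phi_{out}-S\phi_{in}\|\le\sqrt k\,\|U^{-1/2}(H-E)\Phi\|_{L^2}. \tag{8}
$$

This combines Kato's identity with the positive-commutator estimate for repulsive forces [10], and it holds for every $f$.

Now take $\psi_{in}=|0\rangle$ and apply (8) at energy $E-\omega_j$ to $\Phi=a_j\Psi$. This function has no incoming wave, and $(H-E+\omega_j)a_j\Psi=-2u_j(f'/f)U\Psi$. Thus $\|a_jS|0\rangle\|\le2ku_j\sup|f'/f|$, so the inelastic probability is at most $g^2\sup|f'/f|^2$. The means of $P^{cl}$ and $P^{EBA}$ also sum to at most $g^2$, as shown in *(c)* and *(g)*. Therefore (3)–(5) hold if $g^2<\mu$.

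From now on $g^2\ge\mu$. Put

$$
\delta=\mu(1+1/g),\qquad\lambda=\min(1,\bar\omega),\qquad B=g\lambda .
$$

The definitions give

$$
\delta^2\le4\mu,\quad u\bar\omega\le\delta,\quad B/k\le2\delta,\quad B^2/k\le2\mu,\quad Bu\le\mu,\quad Bu\bar\omega\le\mu . \tag{9}
$$

***(b)*** For full coupling, two exact transformations remove the turning point. The first is the passage to the relative coordinate $x=z-Z$ [11], which replaces $a_j$ by $a_j-ipu_j$. With a suitable origin of $z$,

$$
H=\frac{p^2+y^2}{2m_r}+H_{ph}-pV,\qquad y=e^{-x},
$$

where $V=i\sum_j\omega_ju_j(a_j^\dagger-a_j)$ and $1/m_r=1/m+2\sum_j\omega_ju_j^2$. Note that $m_r=k[1+O(\mu)]$.

The second is a version of the Bäcklund transformation of the exponential potential [12]:

$$
(\mathcal T\Theta)(y)=y\int_{-\infty}^{\infty}\sin(yw)\,\Theta\,dw,\qquad w=\sinh s,
$$

understood as a Fourier transform of distributions. Let $q=-i\partial_s$. Since $p=iy\partial_y$, integration by parts gives $p\mathcal T=\mathcal T\tanh s\,q$ and $y^2\mathcal T=\mathcal T(\operatorname{sech}s\,q)^2$. Also $(\tanh s\,q)^2+(\operatorname{sech}s\,q)^2=q^2$. Consequently

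$$
(H-E)\mathcal T=\mathcal TL,\qquad L=\frac{q^2}{2m_r}+H_{ph}-V\tanh s\,q-E . \tag{10}
$$

The asymptotic amplitudes follow from

$$
y\int_0^\infty\sin(yw)(2w)^{i\kappa}dw=\gamma(\kappa)e^{i\kappa x},\qquad
\gamma(\kappa)=2^{i\kappa}\Gamma(1+i\kappa)\cosh\frac{\pi\kappa}2 .
$$

Here $|\gamma|^2=(\pi\kappa/2)\coth(\pi\kappa/2)$ is comparable to $1+|\kappa|$.

Let $\Psi_+(z)=e^{i\hat kz}\psi_+$ be a free outgoing wave. Suppose that $\Theta$ is smooth and approaches $e^{ik(s-Z)}|0\rangle$ as $s\to-\infty$ and $\Psi_+(s+Z)$ as $s\to+\infty$, at the rate $e^{-1.7|s|}$ together with its derivatives. The substitution of $Z$ is made in the coordinate representation of the oscillators.

Then $\Theta$ differs from a sum of powers $(2|w|)^{i\kappa}$ by a function integrable in $w$, which contributes only $O(y)$ to $\mathcal T\Theta$. Smoothness makes $\mathcal T\Theta$ decay faster than any power of $y$ inside the wall. Thus $\Phi=-\mathcal T\Theta/\gamma(-k)$ is a trial function for (8), with

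$$
\phi_{in}=|0\rangle,\qquad\phi_{out}=-(\hat k/k)^{1/2}\gamma(\hat k)\psi_+/\gamma(-k). \tag{11}
$$

***(c)*** We next need uniform control of the classical collision, whose variables carry the label $c$. As in Ref. [13], we work at complex times. Write $z_c=\ln\cosh t+z_1+\text{const}$, so that $\ddot z_c=\operatorname{sech}^2t\;e^{2(Z_c-z_1)}$. The equations of motion become

$$
Z_c(t)=-\int_{-\infty}^tK(t-t')\,\ddot z_c(t')\,dt',
$$
$$
z_1(t)=\int_{-\infty}^tK_0(t,t')\operatorname{sech}^2t'\,\big[e^{2(Z_c-z_1)}-1+2z_1\big](t')\,dt',
$$

with

$$
K(t)=2m\sum_ju_j^2\sin\omega_jt,\qquad K_0=(t-t')\tanh t\tanh t'+\tanh t-\tanh t' .
$$

Integrate along horizontal lines in the strip $|\operatorname{Im}t|<1$. There $|K|\le\mu|t-t'|$, $|\dot K|\le\mu$ and $|K_0|\le C|t-t'|$. For analytic functions use the norm $\sup|\cdot|/\ln(1+e^{2\operatorname{Re}t})$.

The right-hand sides preserve a set $\|Z_c\|\le C_1\mu$, $\|z_1\|\le C_2\mu$. Their Lipschitz constants on it are $O(\mu)$, except that of the second equation with respect to $Z_c$, which is $O(1)$. They therefore define a contraction in the norm $\|z_1\|+C\|Z_c\|$. It follows that throughout the strip

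$$
|\ddot z_c-\operatorname{sech}^2t|\le C\mu e^{-1.9|\operatorname{Re}t|},\qquad|\dot Z_c|\le C\mu . \tag{12}
$$

Cauchy's inequality extends these bounds to all derivatives on the real axis.

The final velocity is $v_f=k_f/k=1+O(\mu)$, and $v_f\le1$. The mode amplitudes

$$
a_j^c(t)=-iku_j\int_{-\infty}^te^{-i\omega_j(t-t')}\ddot z_c(t')\,dt'
$$

tend to $\beta_je^{-i\omega_jt}$. The means of $P^{cl}$ are $|\beta_j|^2$, and $|\beta_j|\le2ku_j$ because $\ddot z_c>0$. Equation (12), with a contour shift for the first bound, gives

$$
|\beta_j|\le Cku_je^{-\omega_j/2},\qquad\big||\beta_j|-ku_jF(\omega_j)\big|\le C\mu ku_j, \tag{13}
$$

where $F(\omega)=\pi\omega/\sinh(\pi\omega/2)$.

Define $q_c$, $s$ and $b_j$ by $p_c=q_c\tanh s$, $y_c=q_c\operatorname{sech}s$ and $b_j=a_j^c+ip_cu_j$. Let $V_c=\dot Z_c+p_c(1/m_r-1/m)$, which is the value of $V$ at $a_j=b_j$. Energy conservation and differentiation give

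$$
E=\frac{q_c^2}{2m_r}+\sum_j\omega_j|b_j|^2-p_cV_c,\qquad\dot s=\frac{q_c}{m_r}-V_c\tanh s,
$$
$$
\dot q_c=q_cV_c\operatorname{sech}^2s,\qquad\dot b_j=-i\omega_jb_j-\omega_ju_jp_c=-i\omega_ja_j^c . \tag{14}
$$

By (12), $V_c=O(\mu)$ and $q_c^2/k^2=\dot z_c^2+(m_r/m)\ddot z_c=1+O(\mu)$. Hence $\dot s=1+O(\mu)$, and we may use $s$ as the independent variable, with a prime for $d/ds$. Estimating $a_j^c$ directly, or after one integration by parts, gives $|\dot b_j|\le Cku_j\min(\omega_j,1)$, and likewise for higher derivatives. Thus

$$
\dot s,\quad q_c/k,\quad q_c'/(\mu k),\quad b'/B\qquad\text{are bounded with all their $s$-derivatives.} \tag{15}
$$

Vectors such as $b'$ are measured in the Euclidean norm. The last two quantities are $O(e^{-1.8|s|})$ for $s<0$.

The free outgoing motion, labelled $+$, has momentum $k_f$ and amplitudes $\beta_je^{-i\omega_jt}$. It satisfies (14) with $\tanh s\to1$ and $\operatorname{sech}s\to0$. After a bounded shift of the time origin, which changes only the phases of the $\beta_j$, it has $s=v_ft-Z_+(t)$. The true and free motions differ by integrals of $\ddot z_c$ over $(t,\infty)$. The same estimates therefore show that the quantities (15) and their derivatives differ from their free counterparts by $O(e^{-1.8s})$ for $s>0$.

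***(d)*** We now expand about this trajectory, as in Ref. [7]. Let $\mathcal D(b)=\exp(b\cdot a^\dagger-\bar b\cdot a)$ and $\mathcal W=e^{i\sigma(s)}\mathcal D(b(s))$, with $\sigma'=q_c-\operatorname{Im}(\bar b\cdot b')$. Fix the constant in $\sigma$ by requiring $\mathcal W\simeq e^{ik(s-Z)}$ as $s\to-\infty$. Then

$$
\mathcal W^\dagger q\mathcal W=q_c+\tilde q,\qquad\tilde q=q+G,\qquad G=-i(b'\cdot a^\dagger-\bar b'\cdot a).
$$

Insert this in (10). The first of Eqs. (14) cancels the classical energy against $E$. The terms $\dot sG$, $-p_cV$ and $\sum_j\omega_j(b_ja_j^\dagger+\bar b_ja_j)$ cancel by the last of Eqs. (14). What remains is

$$
\tilde L\equiv\mathcal W^\dagger L\mathcal W=\dot s\,q+H_{ph}+\frac{\tilde q^2-iq_c'}{2m_r}-\tanh s\,V\tilde q . \tag{16}
$$

We write $R(s)=\mathcal O(A)$ if

$$
\|(1+N)^{r/2}\partial_s^nR\|\le CA(1+|s|)^C
$$

for all integers $r,n\ge0$, with $C$ depending only on $r$ and $n$. The scale $A$ may include an exponential in $s$. An operator *costs* $A'$ if it maps $\mathcal O(A)$ into $\mathcal O(AA')$. Whatever the number of modes, $G$ costs $B$ and $V$ costs $u\bar\omega$. By (9) and (15),

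$$
\tilde L|0\rangle=\Big[\frac{G^2-iG'-iq_c'}{2m_r}-\tanh s\,VG\Big]|0\rangle=\mathcal O(\delta). \tag{17}
$$

This residual is small and decays for $s\to-\infty$. It does not decay for $s\to+\infty$, so it must be corrected before (8) can be used.

***(e)*** The correction comes from an exact outgoing wave. Define $L_+$, $\mathcal W_+$ and $\tilde L_+$ as above, using the free motion and $\tanh s\to1$. Put

$$
\mathcal E=\sum_j\omega_j|\beta_j|^2,\quad X=\frac{H_{ph}-\mathcal E}{v_f},\quad\nu_j=\frac{\omega_j}{v_f},\quad\beta_j(z)=\beta_je^{-i\nu_jz}.
$$

Then $\hat k=(k_f^2-2k_fX)^{1/2}\equiv k_f-X+\rho(X)$. Let $\Pi$ be a fixed smooth function of $X/k_f$, equal to 1 for $|X|\le k_f/8$ and to 0 for $|X|\ge k_f/4$. Choose $\psi_+=\Pi|\beta\rangle$, where $|\beta\rangle=\mathcal D(\beta)|0\rangle$.

Since $L_+$ is the free Schrödinger operator in the relative coordinate, $\eta_+=\mathcal W_+^\dagger\Psi_+(s+Z)$ satisfies $\tilde L_+\eta_+=0$ exactly. We claim that

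$$
\eta_1\equiv\eta_+-|0\rangle=\mathcal O(\delta). \tag{18}
$$

We first estimate the wave at fixed $z$. With $\varphi=\Pi e^{iz\rho}-1$,

$$
\Psi_+(z)=e^{i(k_f+\mathcal E/v_f)z}\mathcal D(\beta(z))\,\xi(z),\qquad
\xi=|0\rangle+e^{-iH_{ph}z/v_f}\mathcal D(\beta)^\dagger\varphi|\beta\rangle .
$$

Introduce

$$
\Lambda=\lambda(1+g),\quad Y=\frac X\Lambda,\quad\tau=\lambda z,\quad\theta=\frac{\Lambda^2}{k\lambda},\quad g_0=\frac g{1+g}.
$$

Since $\bar\omega/k=2\mu/g^2$, we have $\Lambda/k\le\theta\le8$ and $\theta g_0\le2\delta$. On the support of $\Pi$, $\rho/k_f$ is a smooth function of $X/k_f$ with a double zero at the origin. Hence

$$
|\partial_Y^{n'}\partial_\tau^n\varphi|\le C\theta(1+|\tau|)^{n'}(1+|Y|)^C\quad(n'\ge1),\qquad\partial_\tau^n\varphi\big|_{Y=0}=0. \tag{19}
$$

In the state $|\beta\rangle$, $Y$ has mean zero and higher cumulants $\sum_j|\beta_j|^2(\nu_j/\Lambda)^r$. These are at most $C_rg_0^2$, by (13) and $\nu_j/\lambda\le C(1+\omega_j)$. The even moments of order $r\ge2$ obey the same bound, so (19) gives $\|\partial_\tau^n\varphi|\beta\rangle\|\le C\delta(1+|\tau|)$.

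To include powers of $\mathcal N=N+H_{ph}/\lambda$, put them in normal order and use

$$
(a_j-\beta_j)\varphi(Y)|\beta\rangle=\beta_j\big[\varphi(Y+\nu_j/\Lambda)-\varphi(Y)\big]|\beta\rangle .
$$

Each annihilation operator produces one finite difference, and (13) absorbs all powers of $\omega_j$ in the mode sums. A difference estimated by a derivative contributes $Cg_0(1+|\tau|)$ to the norm. A difference estimated by the triangle inequality contributes $Cg$. Use the derivative for the first difference and the better estimate for the others. Since $H_{ph}\le\lambda\mathcal N$, the result is

$$
\|(1+N)^{r/2}\partial_z^n(\xi-|0\rangle)\|\le C\delta\lambda^n(1+\lambda|z|)^{1+2n}\big[1+\min(\lambda|z|,g)\big]^r . \tag{20}
$$

It remains to substitute $z=s+Z$. Let $z_0(s)=v_ft$ along the free motion; its $s$-derivatives are bounded. With a suitable constant phase,

$$
\mathcal W_+=e^{ik_f(s+Z)+i\mathcal Ez_0/v_f}\mathcal D(\beta(z_0)).
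$$

Therefore $\eta_+=\Xi(z_0,\zeta)|_{\zeta=Q}$, where $Q=Z/u$ and

$$
\Xi=e^{i\vartheta}\mathcal D(d)\,\xi(z_0+u\zeta),\qquad d=\beta(z_0+u\zeta)-\beta(z_0),
$$
$$
\vartheta=\sum_j|\beta_j|^2(\nu_ju\zeta-\sin\nu_ju\zeta).
$$

By (9) and (13), $d$ and its $z_0$-derivatives are bounded by $C\mu|\zeta|$. Derivatives of $d$ or $\vartheta$ that contain at least one $\partial_\zeta$ are bounded by $C\mu(1+|\zeta|)$.

When moved through the substitution $\zeta=Q$, the operator $N$ becomes $N+(a_0^\dagger-a_0)\partial_\zeta-\partial_\zeta^2$, with $a_0=\sum_ju_ja_j/u$. So it suffices to bound $\Upsilon(Q)$, where $\Upsilon(\zeta)$ is a derivative of $\Xi-|0\rangle$ multiplied by a product of the operators $N,a_0,a_0^\dagger$. The fundamental theorem of calculus and Minkowski's inequality give

$$
\|\Upsilon(Q)\|\le\|\Upsilon(0)\|+\int\big\|\mathbf 1_{|Q|>|\zeta|}\,\partial_\zeta\Upsilon\big\|\,d\zeta . \tag{21}
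$$

We have $\Xi(z_0,0)=\xi(z_0)$, and a $\zeta$-derivative always supplies a factor $\mu$ or $\delta$. The first term is therefore at most $C\delta(1+|z_0|)^C$.

For the second term write $\partial_\zeta\Upsilon=\mathcal D(d)\tilde\xi$. Because $Bu\le\mu$, the minimum in (20) is at most $|z_0|+(\mu|\zeta|)^{1/2}$. Thus

$$
\|(1+N)^{r/2}\tilde\xi\|\le C_r\delta(1+|z_0|)^{C+r}(1+|\zeta|)^{C+r/2},
$$

where the $C$ in the exponents is independent of $r$. For small $\mu$, $\mathcal D(d)$ shifts $Q$ by at most $|\zeta|/2$. The integrand in (21) is then bounded by

$$
\|\mathbf 1_{|Q|>|\zeta|/2}\,\tilde\xi\|\le C_r(1+|\zeta|)^{-r}\|(1+N)^{r/2}\tilde\xi\| .
$$

This is integrable for large $r$, which proves (18).

***(f)*** We can now assemble the trial state. Let $\chi(s)$ rise smoothly from 0 for $s\le0$ to 1 for $s\ge1$, and set

$$
\Theta=\mathcal W\eta,\qquad\eta=|0\rangle+\chi\eta_1 .
$$

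This has the asymptotic form required in *(b)*, up to a constant phase in $\psi_+$. Since $\tilde L_+\eta_+=0$, its residual is $L\Theta=\mathcal WR$ with

$$
R=(\tilde L-\chi\tilde L_+)|0\rangle+\chi(\tilde L-\tilde L_+)\eta_1+[\tilde L,\chi]\eta_1 .
$$

The operator $H_{ph}$ drops out of all three terms. The first two are $\mathcal O(\delta e^{-1.8|s|})$, by (16)–(18) and the exponential convergence found in *(c)*. The commutator is supported in $[0,1]$ and costs $1+1/k$. Hence

$$
R=\mathcal O(Ae^{-1.8|s|}),\qquad A=\delta(1+1/k). \tag{22}
$$

To evaluate the norm in (8), define

$$
I(w)=\int_w^\infty[(\mathcal WR)(w')-(\mathcal WR)(-w')]\,dw',\qquad w>0 .
$$

Then $\|I'\|\le CA(1+w)^{-1.7}$ and $\|I\|\le CA(1+w)^{-0.7}$.

For $k\ge1$, oscillation improves the second bound by a factor $1/k$. To see this, put $R_1=R/q_c$ and $R_2=q_c^{-1}\tilde qR_1$, so that

$$
\mathcal WR=q\,\mathcal W(R_1-R_2)+\mathcal W\tilde qR_2 .
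$$

The operator $\tilde q$ costs $1+B\le C\sqrt k$. Thus $R_1$, $R_2$ and $\tilde qR_2$ are all $\mathcal O(Ae^{-1.8|s|}/k)$, and one integration by parts gives the improvement.

Now $\mathcal T\mathcal WR/y$ is both the sine transform of $-I'$ and $y$ times the cosine transform of $I$. With $U=y^2/2m_r$ and $|dx|=dy/y$, the Schwarz inequality and Plancherel's theorem yield

$$
\|U^{-1/2}\mathcal T\mathcal WR\|_{L^2}^2\le\pi m_r\|I'\|_{L^2}\|I\|_{L^2}\le\frac{CkA^2}{1+k}.
$$

After division by $\gamma(-k)$, Eq. (8) gives

$$
\|\phi_{out}-S|0\rangle\|\le\frac{CkA}{1+k}=C\delta . \tag{23}
$$

By (11), the moduli of the components of $\phi_{out}$ are $(P^{cl}_{\mathbf n})^{1/2}[1+O(\mu+|X|/k)]$. Also $\langle\beta|X^2|\beta\rangle\le CB^2\le Ck^2\delta^2$. Therefore

$$
\big\|\sqrt P-\sqrt{P^{cl}}\big\|\le C\delta . \tag{24}
$$

To convert amplitudes into probabilities, suppose that $\|\sqrt{P'}-\sqrt P\|\le\delta'\equiv C\delta+\delta_1$ for some distribution $P'$. The Schwarz inequality gives $\operatorname{dist}\le\delta'$. Since $1-P_{\mathbf 0}\le g^2$, it also gives

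$$
\operatorname{dist}\le\sum_{\mathbf n\ne\mathbf 0}|P_{\mathbf n}-P'_{\mathbf n}|\le\delta'(2g+\delta').
$$

Use the first bound for $g\ge1$, and the second, with $\delta^2\le4\mu$, for $g<1$. In both cases

$$
\operatorname{dist}(P,P')\le C(\mu+\delta_1). \tag{25}
$$

With $\delta_1=0$, this proves (3).

***(g)*** We turn to the EBA. For an open channel let $k_j=(k^2-2k\omega_j)^{1/2}$, $\bar k=(k+k_j)/2$ and $\Delta=k-k_j$. The Jackson-Mott formula [9] can be written as

$$
(n_j^B)^{1/2}=u_j\bar kF(\Delta)\Big[1-\frac{\sinh^2(\pi\Delta/2)}{\sinh^2(\pi\bar k)}\Big]^{1/2}\le2ku_j .
$$

Here $\omega_j\le\Delta\le2\omega_j$ and $\Delta-\omega_j\le2\omega_j^2/k$. Moreover $\sinh(\pi\Delta/2)/\sinh(\pi\bar k)\le\Delta/2\bar k$, $F\le2$ and $|F'(\omega)|\le C/\omega$. It follows that

$$
\big|(n_j^B)^{1/2}-ku_jF(\omega_j)\big|\le Cu_j\omega_j . \tag{26}
$$

This also holds for a closed channel, where $n_j^B=0$ and $\omega_j>k/2$.

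For products of Poisson laws, $\|\sqrt{P'}-\sqrt{P''}\|$ is at most the Euclidean distance between the square roots of their means. Equations (13), (24) and (26) therefore give (25) with $\delta_1=C\mu g$, which is (4).

For sharpness, take one mode and $\alpha\to\infty$, which in our units means $\omega\to0$ at fixed $\mu$ and $g$. Then $|\beta|=ku[1+v_f+O(\omega)]$. Energy conservation, $\omega|\beta|^2=k(1-v_f^2)/2$, gives $|\beta|\to g/(1+\mu)$.

At $E=\omega/2$ one has $g^2=2\mu$ and $P_0=1$. So $\operatorname{dist}(P,P^{cl})\to2\mu+O(\mu^2)$, which completes *(i)*.

If instead $\mu\to0$ with $\mu g=c$, Eq. (26) gives $(n^B)^{1/2}=g+o(1)$. The laws $P^{cl}$ and $P^{EBA}$ become Gaussians separated by $2c$ standard deviations, at distance $\operatorname{erf}(c/\sqrt2)$. Together with (3), this completes *(ii)*.

***(h)*** For coupling of order $\ell$, the function $h(x)=e^{-x}f(x)-1$ is smooth, has compact support, and vanishes to order $\ell+1$ at zero. The two potentials agree within constant factors, so we can use (8) with the same trial state. The residual gains the term

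$$
\frac{h(2Z+2Z_c)}{2m_r}\big[\operatorname{sech}s\,(q_c+\tilde q)\big]^2\eta .
$$

Multiplication by $h$ costs $(\epsilon+\mu)^{\ell+1}$. Indeed, its argument costs $\epsilon+\mu$, and each $s$-derivative or commutator with $N$ trades one power of the argument for a factor $\mu$ or $\epsilon$. Further, $(q_c+\tilde q)\eta=\mathcal O(k+\delta)$, and the second application of $q_c+\tilde q$ costs $1+k$.

Thus $A$ in (22) increases by $(\epsilon+\mu)^{\ell+1}(k+\delta)(1+1/k)$. Equations (23) and (25), with $k=g/\epsilon$, give (5).

For sharpness, take one mode and let $\omega\to0$ at fixed $k$ and $u$, so that $\mu\to0$. The wall is located at $Z_w=\frac12\ln f(2Z)$. Let $\phi_k(z)=e^{-ikz}+S_0e^{ikz}+O(e^{-2z})$ be the static distorted wave, and put

$$
\Phi_0=e^{-ikZ_w}\phi_k(z-Z_w)|0\rangle,\qquad\psi_0=S_0e^{-2ikZ_w}|0\rangle .
$$

Choose $\psi_1$ with finitely many phonons. The trial function $\Phi_0+\chi(z)(e^{i\hat kz}\psi_1-e^{ikz}\psi_0)$ has the residual

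$$
\omega N(\Phi_0-\chi e^{ikz}\psi_0)+\big([p^2/2m,\chi]+\chi U\big)\big(e^{i\hat kz}\psi_1-e^{ikz}\psi_0\big).
$$

The first term decays as $e^{-2z}$ because $N|0\rangle=0$, so its contribution to (8) vanishes with $\omega$. In the limit, the second contributes at most a fixed multiple of $\|e^{|Z|}(\psi_1-\psi_0)\|$. This can be made arbitrarily small, since polynomials are dense for the weight $e^{2|Z|-Z^2/2u^2}$. Hence $S|0\rangle\to\psi_0$.

Write $N=(Q^2+J^2)/4-1/2$, with $J=i(a^\dagger-a)$. Conjugation by $e^{-2ikZ_w}$ replaces $J$ by $J-2gZ_w'$, where

$$
Z_w'=(f'/f)(\epsilon Q)=1-(\epsilon Q)^\ell/\ell!+O(|\epsilon Q|^{\ell+1}).
$$

For $\epsilon\to0$ and $g\epsilon^\ell=c$ it follows that, on Schwartz functions,

$$
e^{2ikZ_w}\,\frac{N-g^2}{g}\,e^{-2ikZ_w}\longrightarrow-J-\frac{2c}{\ell!}Q^\ell . \tag{27}
$$

The limit is essentially self-adjoint there, being equivalent to $-J$ through a polynomial phase. Its spectral distribution in $|0\rangle$ is therefore the limiting law of $(N-g^2)/g$.

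This law has variance $1+4c^2\operatorname{Var}(Q^\ell)/(\ell!)^2$, whereas full coupling, with $Z_w'=1$, gives the standard Gaussian. The distance between the two limit laws is thus positive. It tends to 1 as $c\to\infty$, because the law (27) then leaves every bounded interval. Weak limits cannot increase the distance, so *(iii)* follows.

These results account for the agreement found in Ref. [2] and show where it ends. For $\mu\le\epsilon\le1$, all the unitary treatments compared there agree when $\mu$ and $g\epsilon$ are small. For linear coupling, however, the limit (27) gives a phonon-number distribution whose variance exceeds the Poisson value by the factor

$$
1+4(g\epsilon)^2=1+16\alpha^2k^2u^4 .
$$

In the same limit the EBA is exact for full coupling, by (4). Hence *the success of the EBA does not require linear coupling to dominate*. With full coupling the wall moves rigidly with the surface, so a sudden collision transfers the same momentum wherever the oscillator happens to be. Truncation makes that momentum depend on $Z$ and broadens the spectrum.

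The bounds concern absolute errors in probabilities, for one-dimensional projectile motion, a purely repulsive exponential potential and a cold surface. They do not cover attractive wells or corrugation. We have not evaluated the constants, so the bounds fix the order of the errors rather than their numerical size for a given system.

In summary, the multiphonon spectrum of the fully nonlinear model is Poissonian to order $\mu$ at every energy and for every phonon spectrum. For small $\mu$, the EBA holds up to $2ku\sim1/\mu$. When also $\mu\le\alpha u\le1$, coupling of order $\ell$ holds up to $2ku\sim(\alpha u)^{-\ell}$. Neither range can be enlarged in general.

---

[1] B. Gumhalter, Phys. Rep. **351**, 1 (2001).

[2] A. Šiber and B. Gumhalter, Phys. Rev. Lett. **90**, 126103 (2003).

[3] C. F. Giese and W. R. Gentry, Phys. Rev. A **10**, 2156 (1974); W. R. Gentry and C. F. Giese, J. Chem. Phys. **63**, 3144 (1975).

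[4] W. Brenig and B. Gumhalter, J. Phys. Chem. B **108**, 14549 (2004).

[5] K. Burke and W. Kohn, Phys. Rev. B **43**, 2477 (1991).

[6] E. Pollak, J. Phys. Chem. A **120**, 5446 (2016).

[7] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[8] R. Adami, R. Figari, D. Finco and A. Teta, Commun. Math. Phys. **268**, 819 (2006).

[9] J. M. Jackson and N. F. Mott, Proc. R. Soc. London A **137**, 703 (1932).

[10] T. Kato, Prog. Theor. Phys. **6**, 394 (1951); Studia Math. **31**, 535 (1968); R. B. Lavine, Commun. Math. Phys. **20**, 301 (1971).

[11] T. D. Lee, F. E. Low and D. Pines, Phys. Rev. **90**, 297 (1953); O. Atabek, J. A. Beswick, R. Lefebvre, S. Mukamel and J. Jortner, Mol. Phys. **31**, 1 (1976).

[12] G. I. Ghandour, Phys. Rev. D **35**, 1289 (1987); A. Anderson, B. E. W. Nilsson, C. N. Pope and K. S. Stelle, arXiv:hep-th/9401007.

[13] A. Carati, G. Benettin and L. Galgani, Commun. Math. Phys. **150**, 321 (1992).
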